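\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\inn}{{\rm int\,}}
\newcommand{\bl}{\smallskip\noindent$\bullet$\,\,\,}


\begin{document}

\title{Electric Impedance Tomography with two measurements for bodies with internal cracks and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g)$ be a compact real-analytic conductor of dimension
$n\ge3$, which contains an unknown system $\Sigma$ of insulating
cracks and cavities. We prove that there are two smooth voltages,
supported on a given part $\Gamma$ of the boundary and independent
of $\Sigma$, whose currents on $\Gamma$ determine $\Sigma$. One
voltage never suffices. The cracks are piecewise Lipschitz
surfaces, not necessarily flat, and their number is unknown. We
assume that every loop in $M\setminus\Sigma$ is homologous mod 2
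to a cycle in $\Gamma$, as is the case for disjoint curved discs
in a simply connected body. Without this assumption, each $\Sigma$
is determined after a generic third measurement. In the analytic
category, two measurements also determine the unknown manifold
together with its holes.

The proofs use the Lie algebra generated by the current fields.
The set where it fails to span the tangent space is analytic and
tangent to all the currents. If this set contained a hypersurface,
it would cut off a part of the body that no current can enter.
\end{abstract}

\noindent{\bf Key words:}\,\,\,inverse crack problem, unknown
boundaries, finitely many measurements, real-analytic manifolds.

\subsubsection*{About the paper}

\bl Badanin, Belishev and Korikov \cite{BBK}, extending the
algebraic method of \cite{Bel}, recover a surface with grounded or
isolated holes from the Dirichlet-to-Neumann (DN) map on one
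boundary component. In dimension $n\ge3$, the DN map on a boundary
patch determines a real-analytic manifold by the theorem of Lassas
and Uhlmann \cite{LaU}; the smooth case is treated in the recent
preprint \cite{OAI}. These results use infinitely many
measurements. We ask how many are needed to find the holes inside
a body of dimension three or more.

\bl For cavities in a known body one measurement is enough; see
\cite{ABRV} for stability. Cracks are harder, because an
insulating crack made of current lines leaves the current
unchanged. Friedman and Vogelius \cite{FV} proved that two
measurements determine a crack in a planar real-analytic
conductor, and that one does not. Two measurements also determine
any finite family of planar cracks \cite{ADV,KS}. In three
dimensions, Alessandrini and DiBenedetto \cite{AD} obtained
uniqueness from two measurements for perfectly conducting cracks,
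and for insulating cracks that are {\it flat}. Eller \cite{El}
treated curved cracks with infinitely many measurements. To our
knowledge, it has remained open whether any finite set of
measurements determines a curved insulating crack in space; see
the survey \cite{BV}. We show that two suffice.

\bl The planar proofs choose boundary data for which the current
fields are linearly independent everywhere. This mechanism fails
in space \cite{BMN}. We allow the fields to degenerate, and prove
instead that the set where they and their commutators degenerate
has codimension at least two. Two classical ideas enter here: the
orbit theorem for analytic vector fields \cite{Nag}, and the fact
that a real-analytic set is a cycle mod 2 \cite{BH}. We prove the
special cases that we need. Following an invisible surface until
it gives a contradiction is familiar from polyhedral scattering,
where it is done by reflections \cite{AR}. The continuation of
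germs of isometries in the last section follows \cite{LeU,LaU}.
Packing many experiments into one irregular source was used for
the wave equation in \cite{HLO}.

\subsubsection*{Statement of problem and results}

\bl Let $(M,g)$ be a smooth compact connected Riemannian manifold
with boundary, of dimension $n\ge3$, and let $g$ be real-analytic
in $\inn M$. Examples are the smooth bounded domains in $\mathbb
R^n$ with a constant or real-analytic, possibly anisotropic,
conductivity. Let $\Gamma\subset\partial M$ be a nonempty
connected open set whose closure is a smooth manifold with or
without boundary. Denote by $\mathcal E$ the Fr\'echet space of
real smooth functions on $\overline\Gamma$ that vanish to infinite
order on $\partial\Gamma$. We extend them by zero to $\partial M$
and call them {\it voltages}.

Let $\Sigma\subset\inn M$ be a compact set such that
$W:=M\setminus\Sigma$ is connected. A point of $\partial\Sigma$ is
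a {\it crack point} if, in some smooth chart around it, $\Sigma$
is the graph of a Lipschitz function. It is a {\it cavity point}
if $\Sigma$ is there the closed region below such a graph. The
other points of $\partial\Sigma$ form a closed set $E$. We call
$\Sigma$ {\it admissible} if $E$ is nowhere dense in
$\partial\Sigma$ and has finite $(n-2)$-dimensional Hausdorff
measure. Thus edges, corners and branchings are allowed, and so is
$\Sigma=\varnothing$.

For $f\in\mathcal E$, let $u^f$ be the finite energy solution of
\begin{equation}\label{problem}
\Delta_gu=0\ \text{ in }\inn W,\qquad u=f\ \text{ on }\partial
M,\qquad \partial_\nu u=0\ \text{ on }\partial\Sigma,
\end{equation}
the last condition being imposed on both faces of a crack. So
$\Sigma$ is insulating, whereas $\partial M\setminus\Gamma$, which
may include inner components, is grounded. One {\it measurement}
is the current density
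$$
\Lambda_\Sigma f:=\partial_\nu u^f\,dS\big|_\Gamma .
$$

We shall use the topological condition
\begin{equation}\tag{T}
H_1(W,\Gamma;\mathbb Z_2)=0 .
\end{equation}
Since $H_2(M,W;\mathbb Z_2)\cong\check H^{n-2}(\Sigma;\mathbb
Z_2)$ by duality, the exact sequence of the triple $(M,W,\Gamma)$
shows that (T) holds if $H_1(M,\Gamma;\mathbb Z_2)=0$ and
$\check H^{n-2}(\Sigma;\mathbb Z_2)=0$. The first equality is true
for simply connected $M$ and any $\Gamma$, and for any
$M\subset\mathbb R^n$ with connected boundary $\Gamma=\partial M$.
The second is true for any finite disjoint union of topological
discs and balls.

\bl Fix a bump function $h\in C_c^\infty(\Gamma)$ such that $0\le
h\le1$, $h=1$ at exactly one point $x_0$, and $dh\ne0$ wherever
$0<h<1$. A subset of $\mathcal E$ is {\it residual} if it contains
a countable intersection of open dense sets.

\begin{Theorem}\label{T1}
Let $(M,g)$ be given. There is a residual set $\mathcal
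R\subset\mathcal E$ with the following property. If $f\in\mathcal
R$, the sets $\Sigma_1,\Sigma_2$ are admissible and obey {\rm
(T)}, and
$$
\Lambda_{\Sigma_1}f=\Lambda_{\Sigma_2}f,\qquad
\Lambda_{\Sigma_1}h=\Lambda_{\Sigma_2}h,
$$
then $\Sigma_1=\Sigma_2$.

If $M\subset\mathbb R^n$ has connected boundary $\Gamma=\partial
M$, the pair $f,h$ can be replaced by the explicit voltages
$x_1,\dots,x_n,|x|^2$. If $M$ is also convex, $x_1,\dots,x_n$
suffice.
\end{Theorem}

The number two is optimal. Given one voltage, take its potential
in the body without holes and a small disc made of its gradient
lines (any disc, if the potential is constant). The same potential
solves (\ref{problem}) with this disc as $\Sigma$.

Without (T) we need a third voltage, whose exceptional set depends
on the true $\Sigma$.

\begin{Theorem}\label{T2}
Let $f\in\mathcal R$, and let $\Sigma$ be any admissible set. For
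every $b\in\mathcal E$ outside a countable union of proper closed
subspaces, the measurements with voltages $f,h,b$ distinguish
$\Sigma$ from all other admissible sets.
\end{Theorem}

\bl Finally, as in \cite{BBK}, let the body itself be unknown. Now
$\Gamma$ is a given real-analytic manifold. An {\it analytic body}
$(M,g,\Sigma)$ is a triple as above, in which $M$ is a compact
domain with smooth boundary in a real-analytic Riemannian manifold
$\widetilde M$, the component $\Gamma_0$ of $\partial M$ that
contains $\Gamma$ is analytic, and $\Gamma$ is embedded in it
analytically.

\begin{Theorem}\label{T3}
There is a residual set $\mathcal R'\subset\mathcal E$, depending
only on $\Gamma$ and $h$, with the following property. Let
$(M_j,g_j,\Sigma_j)$, $j=1,2$, be analytic bodies with admissible
$\Sigma_j$ obeying {\rm (T)}. If their measurements agree for $h$
and for one $f\in\mathcal R'$, then there is an isometry of $\inn
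W_1$ onto $\inn W_2$ that extends to the identity on $\Gamma$.
\end{Theorem}

\subsubsection*{Preliminaries}

\bl Let $\mathcal V$ be the space of $\phi\in H^1_{\rm loc}(W)$
with $\nabla\phi\in L^2(W)$ and $\phi|_{\partial M}=0$. As $W$ is
connected, the Dirichlet integral makes it a Hilbert space.
Problem (\ref{problem}) means that $u^f$ has finite Dirichlet
integral, has trace $f$, and is orthogonal to $\mathcal V$. The
solution is analytic in $\inn W$ and smooth up to $\partial M$. By
truncation, it lies between the extrema of $f$ on $\partial M$.

Let $U\subset\inn M$ be open and $D$ a union of components of
$U\setminus\Sigma$. For $\phi\in C^\infty_c(U)$ we have
$\phi1_D\in\mathcal V$, whence
\begin{equation}\label{sides}
\int_D\langle\nabla u^f,\nabla\phi\rangle\,dV=0 .
\end{equation}

\bl Let $\{x_n>\kappa(x')\}$ be a side of $W$ in a chart at a
crack or cavity point. Then, locally in $x'$,
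\begin{equation}\label{flux}
\lim_{t\to+0}\int\big|\langle
du^f,d(x_n-\kappa)\rangle\big|\,(x',\kappa(x')+t)\,dx'=0 .
\end{equation}
For $\kappa\in C^{1,\alpha}$ this follows from the continuity of
$\nabla u^f$ up to the graph. For Lipschitz $\kappa$ we use the
following theorem \cite{JK,MT}. {\it If a harmonic function of
class $H^1$ in a Lipschitz domain of a smooth Riemannian manifold
has Neumann data in $L^2$, then its gradient has a nontangential
maximal function in $L^2$, and it has nontangential limits a.e.,
whose normal component is the Neumann datum.} Multiply $u^f$ by a
cutoff, and subtract a function of class $H^2$ with the same
Laplacian. The theorem applies to the difference. The gradient of
the $H^2$ function has traces on the shifted graphs that depend
continuously on $t$ in $L^2$. This gives (\ref{flux}).

\bl For voltages $f_1,\dots,f_N$, put $X_j:=\nabla u^{f_j}$. These
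fields are divergence-free. Let $\mathfrak L$ be the Lie algebra
that they generate, and define
$$
Z:=\{x\in\inn W\ |\ \text{the vectors }Y(x),\ Y\in\mathfrak L,
\text{ do not span }T_xM\}.
$$
We call the family $f_1,\dots,f_N$ {\it generating} for $\Sigma$
if
\begin{itemize}
\item[-] $\mathfrak L$ spans $T_pM$ at every point $p\in\Gamma$;
\item[-] one of the $f_j$ has compact support in $\Gamma$ and a
nonconstant potential.
\end{itemize}
In this case $Z$ misses a neighbourhood of $\Gamma$.

A measurable subset $D$ of an open set $U\subset\inn W$ is {\it
invariant in} $U$ if
$$
\int_D\langle X_j,\nabla\phi\rangle\,dV=0,\qquad \phi\in
C_c^\infty(U),\quad j=1,\dots,N .
$$
Equivalently, $X_j1_D=0$ in the sense of distributions. Then
$Y1_D=0$ for all $Y\in\mathfrak L$, and therefore
\begin{equation}\label{const}
1_D\ \text{ is a.e. constant on each component of }\ U\setminus Z.
\end{equation}

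\subsubsection*{The set $Z$}

Throughout this section, $\Sigma$ is admissible and the voltages
are generating for $\Sigma$.

\bl We first show that the body cannot be split into two parts
that exchange no current. Condition (T) is not needed for this.

\begin{Lemma}\label{split}
If $D$ is invariant in $\inn W$, then $D$ or its complement in
$W$ has measure zero.
\end{Lemma}
\begin{proof}
Since $\Gamma$ is connected, (\ref{const}) shows that $1_D$ is
a.e. constant near $\Gamma$. The complement of $D$ is also
invariant, so we may assume that this constant is zero. Let $v$ be
a nonconstant potential of the family whose voltage has compact
support in $\Gamma$. We claim that
\begin{equation}\label{energy}
\int_D\langle\nabla v,\nabla(\beta v)\rangle\,dV=0
\end{equation}
for every $\beta\in C^\infty(M)$ that vanishes near $E$. By a
partition of unity, we may take $\beta$ of small support.

Since $1_D\nabla v\in L^2$, invariance extends to test functions
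in $H^1_0(\inn W)$. This proves (\ref{energy}) when $\beta$ is
supported in $\inn W$, or near a point of $\partial M$ outside the
support of the voltage. Near that support, $1_D=0$. It remains to
consider a side $\{x_n>\kappa\}$ in a chart at a crack or cavity
point. Put $\eta_\varepsilon:=\min\{1,(x_n-\kappa)/\varepsilon\}$
on this side and $\eta_\varepsilon:=0$ elsewhere. Then
$\eta_\varepsilon\beta v\in H^1_0(\inn W)$, so
$$
\int_D\eta_\varepsilon\langle\nabla v,\nabla(\beta v)\rangle\,dV
=-\int_D\beta v\,\langle\nabla v,\nabla\eta_\varepsilon\rangle\,dV .
$$
As $v$ is bounded, the right-hand side tends to zero with
$\varepsilon$ by (\ref{flux}). Adding the contributions of the
sides, we obtain (\ref{energy}).

A compact set of finite $(n-2)$-dimensional measure has zero
capacity. Hence there are smooth $\beta_k$ vanishing near $E$,
with $0\le\beta_k\le1$, $\beta_k\to1$ a.e., and
$\|\nabla\beta_k\|_{L^2}\to0$. Now (\ref{energy}) gives
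$\int_D|\nabla v|^2dV=0$. Since $v$ is analytic and nonconstant,
$\nabla v\ne0$ a.e. Thus $D$ has measure zero.
\end{proof}

\bl Call a set {\it thin} if it is covered by countably many
submanifolds of dimension at most $n-2$. A closed thin set does
not disconnect a connected open set, and it contains no Lipschitz
hypersurface. For the elementary facts on analytic germs used
below, see \cite{Nar}.

\begin{Lemma}\label{structure}
The set $Z$ is invariant under the local flows of the $X_j$.
Locally, $Z=\{F=0\}$ for an analytic function $F$ such that the
set $\{F=0,\ dF=0\}$ is thin.
\end{Lemma}
\begin{proof}
Locally, $Z$ is the common zero set of the functions ${\rm
vol}(Y_1,\dots,Y_n)$, $Y_i\in\mathfrak L$, where ${\rm vol}$ is
the volume form. Since ${\rm div\,}X_j=0$, we have
$$
X_j\,{\rm vol}(Y_1,\dots,Y_n)=\sum_i{\rm
vol}(Y_1,\dots,[X_j,Y_i],\dots,Y_n).
$$
So each of these functions vanishes to infinite order along the
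trajectory of $X_j$ through a point of $Z$. By analyticity, it
vanishes on that trajectory. This proves the first assertion.

Near a given point, all these functions extend holomorphically to
one complex neighbourhood, because they are polynomials in the
derivatives of finitely many analytic functions. Hence finitely
many of them define $Z$ in a smaller neighbourhood. The sum of
their squares is not the zero germ: otherwise $Z$ would have an
interior point and, by analyticity, would fill $\inn W$, whereas
it misses a neighbourhood of $\Gamma$. Let $F$ be the product of
the distinct irreducible factors of this sum in the ring of
real-analytic germs (at points outside $Z$, take $F=1$). Then $F$
has no repeated complex factor either. So $\{F=0,\ dF=0\}$ has
complex dimension at most $n-2$, and its real points form a thin
set.
\end{proof}

\bl The next statement is the main step.

\begin{prop}\label{main}
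If {\rm (T)} holds, then $Z$ is thin.
\end{prop}
\begin{proof}
Cover $W':=\inn W\cup\Gamma$ by open sets $U_a$ with functions
$F_a$ as in Lemma \ref{structure}, taking $F_a=1$ on those that
meet $\Gamma$. On $U_a\cap U_b$, outside a closed thin set, $F_a$
and $F_b$ have the same zeros and their differentials do not
vanish at these zeros. So $F_a/F_b$ extends there to a continuous
function without zeros. Since the thin set does not disconnect,
the sign of $F_a/F_b$ extends to a locally constant function on
all of $U_a\cap U_b$.

These signs form a cocycle, which defines a class in
$H^1(W';\mathbb Z_2)$. Its restriction to $\Gamma$ is zero. The
inclusion $W'\subset W$ is a homotopy equivalence, so (T) implies
that the class is zero. Thus, after changing the signs of the
$F_a$ on some components of the $U_a$, the sets $\{F_a>0\}$ agree
on overlaps. They define a set $D\subset\inn W$.

The function $1_D$ is locally constant outside $Z$. The set $Z$
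has measure zero, and a trajectory of $X_j$ that starts outside
$Z$ never meets $Z$. Hence $1_D$ is preserved by the local flows
of the $X_j$, so $D$ is invariant. By Lemma \ref{split}, $D$ or
its complement has measure zero. Therefore no $F_a$ changes sign
near any point. It follows that $dF_a=0$ at every zero of $F_a$,
and $Z$ is thin by Lemma \ref{structure}.
\end{proof}

\subsubsection*{Choice of voltages}

We need families that are generating for all admissible $\Sigma$
at once, however close to $\Gamma$ these may be.

\bl Explicit families are provided by the Hopf lemma.

\begin{Lemma}\label{explicit}
Let $M\subset\mathbb R^n$ have connected boundary $\Gamma=\partial
M$. Then the voltages $x_1,\dots,x_n,|x|^2$ are generating for
every admissible $\Sigma$. If $M$ is convex, so are
$x_1,\dots,x_n$.
\end{Lemma}
\begin{proof}
Let $p\in\partial M$. The differentials of the linear voltages
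span $T_p^*\partial M$. Some nonconstant combination of the
voltages attains its maximum over $\partial M$ at $p$. In the
convex case we take the linear function of the supporting plane.
In general we take $|c|^2-|x-c|^2$, where $c$ is the centre of an
exterior ball touching $\partial M$ at $p$. By the Hopf lemma, the
potential of this combination has a nonzero normal gradient at
$p$. So the gradients themselves span $T_pM$.
\end{proof}

\bl Now we pass to two voltages. Put $v:=u^h$, $X:=\nabla v$,
$Y:=\nabla u^f$. For every $\Sigma$ we have $0<v<1$ in $\inn W$.
Moreover, $X\ne0$ on $\Gamma$: use $dh\ne0$ where $0<h<1$, and the
Hopf lemma at the other points.

\begin{Lemma}\label{generic}
Consider either one given $(M,g)$ or the class of all analytic
bodies. There is a residual set of $f\in\mathcal E$ such that, for
every body considered and every admissible $\Sigma$, the vectors
$({\rm ad}_X)^kY(p)$, $k\ge0$, span $T_pM$ at every $p\in\Gamma$.
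In particular, the pair $f,h$ is generating.
\end{Lemma}
\begin{proof}
We cover the bad voltages by countably many closed sets and then
show that these sets have no interior.

{\it The closed sets.} Fix a countable atlas of $\Gamma$, analytic
in the second case, and use boundary normal coordinates
$(x',x_n)$. Consider the boxes
$$
Q=\{|x'-a|<2r,\ 0\le x_n<r\}
$$
with rational $a,r$ and with the closed base inside a chart. Every
$p\in\Gamma$ lies in the central part $\{|x'-a|\le r,\ x_n=0\}$ of
arbitrarily small boxes, and small boxes are free of holes. In the
first case, the metric on $Q$ is fixed. In the second, on a small
box it obeys $g\ge m^{-1}I$ and $|\partial^\alpha g|\le
m^{|\alpha|+1}\alpha!$ for some integer $m$. In both cases, it
belongs to one of countably many compact sets $\mathcal K\subset
C^\infty(\overline Q)$ of metrics of the form $dx_n^2+g'$.

For $\xi\in\mathbb R^{n-1}\setminus0$, put
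$\zeta:=(i\xi,-|\xi|_{g(p)})$. A real vector $V=(V',V_n)$ obeys
$\zeta\cdot V=0$ only if $V_n=0$ and $\xi\cdot V'=0$. So for any
two nonzero real vectors there is a rational $\xi$ such that
$\zeta$ annihilates neither.

It follows that every bad $f$ lies in one of the countably many
sets $\mathcal B=\mathcal B(Q,\mathcal K,\xi,L)$, with $\xi$
rational and $L\in\mathbb N$, defined as follows. We say that
$f\in\mathcal B$ if there are
\begin{itemize}
\item[-] a metric $g\in\mathcal K$;
\item[-] smooth $g$-harmonic functions $u,v$ on $Q$, bounded by
$L$ in modulus and equal to $f,h$ on the base;
\item[-] a point $p$ in the central part and a Euclidean unit
vector $V$,
\end{itemize}
such that, with $X=\nabla v$,
\begin{equation}\label{bad}
|\zeta\cdot X(p)|\ge L^{-1},\quad|\zeta\cdot V|\ge L^{-1},\quad
\big\langle V,({\rm ad}_X)^k\nabla u(p)\big\rangle_g=0\quad(k\ge0).
\end{equation}
Elliptic estimates up to the base and the compactness of $\mathcal
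K$ show that $\mathcal B$ is closed.

{\it Empty interior.} Suppose that $\mathcal B$ contains a
$C^m$-neighbourhood of some $f$. Put
$$
q(s):=\Re\sum_{l=1}^3a_le^{ils},\qquad(a_1,a_2,a_3):=(1,1,i).
$$
Take a cutoff $\beta$ supported in the base of $Q$ and equal to
$1$ near its central part. For large $\lambda$, we have
$$
f+\lambda^{-m-1}\beta(x')\,q(\lambda\xi\cdot x')\in\mathcal B .
$$
Let $g_\lambda,u_\lambda,v_\lambda,p_\lambda,V_\lambda$ be the
corresponding objects. Let $w_\lambda$ be the $g_\lambda$-harmonic
function in $Q$ equal to $\beta q(\lambda\xi\cdot x')$ on the base
and to zero on the other faces. Then $|w_\lambda|\le3$. The
functions $v_\lambda$ and $u_\lambda-\lambda^{-m-1}w_\lambda$ are
uniformly bounded and have the fixed values $h$ and $f$ on the
base. So each of their derivatives is bounded near $p_\lambda$,
uniformly in $\lambda$.

Pass to a sequence $\lambda\to\infty$ along which
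$g_\lambda(p_\lambda)$ converges, $\nabla v_\lambda(p_\lambda)\to
X_0$, $V_\lambda\to V$, and $\lambda\xi\cdot
p'_\lambda\to\theta$ mod $2\pi$. By elliptic estimates, a
subsequence of $w_\lambda(p_\lambda+y/\lambda)$ converges with all
derivatives, locally in $\{y_n\ge0\}$. The limit $w$ is bounded,
is harmonic for the constant limit metric, and equals $q(\xi\cdot
y'+\theta)$ for $y_n=0$. Hence
$$
w(y)=\Re\sum_{l=1}^3a_le^{l(\zeta\cdot y+i\theta)} .
$$
In the last equality of (\ref{bad}), the derivatives of
$w_\lambda$ of order $k+1$ contribute
$\lambda^{k-m}(\partial_{X_0}^k\partial_Vw(0)+o(1))$. The lower
derivatives of $w_\lambda$ contribute $O(\lambda^{k-m-1})$, and
the remaining terms are $O(1)$. Therefore
$\partial_{X_0}^k\partial_Vw(0)=0$ for $k>m$. Put $c:=\zeta\cdot
V$ and $z:=\zeta\cdot X_0$; both are nonzero by (\ref{bad}). We
obtain
$$
\Re\sum_{l=1}^3l\,c\,a_le^{il\theta}\,(lz)^k=0\qquad\text{for all }k>m .
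$$
If $z$ is not real, the six numbers $lz,l\bar z$ are distinct and
nonzero. The Vandermonde determinant then forces $c=0$, which is
false. If $z$ is real, the same argument shows that the three
nonzero numbers $c_l:=ca_le^{il\theta}$ are purely imaginary. Then
$c_1c_3/c_2^2$ is real. But this ratio equals $a_1a_3/a_2^2=i$, a
contradiction.
\end{proof}

For a given $(M,g)$, let $\mathcal R$ be the residual set of Lemma
\ref{generic}.

\bl One more property is needed for Theorem \ref{T3}. Let $WF_A$
denote the analytic wave front set.

\begin{Lemma}\label{wave}
If $\Gamma$ is analytic, then $WF_A(f)=T^*\Gamma\setminus0$ for a
residual set of $f\in\mathcal E$.
\end{Lemma}
\begin{proof}
In an analytic chart, with a cutoff $\beta$ equal to $1$ near $x$,
put
$$
T_\lambda f(x,\xi):=\int e^{-i\lambda\xi\cdot
y-\lambda|x-y|^2/2}\beta(y)f(y)\,dy .
$$
Outside $WF_A(f)$, this transform decays exponentially as
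$\lambda\to\infty$ \cite{Sj}. Since $WF_A(f)$ is closed, every
exceptional $f$ belongs to one of countably many closed sets
$$
\{f\ |\ |T_\lambda f(x,\xi)|\le Le^{-\lambda/L}\text{ for all
}\lambda\ge1\},
$$
with $x$ and $\xi\ne0$ rational and with $\beta$ fixed for each
$x$. If such a set contained a $C^m$-ball, we would have
$|T_\lambda\phi(x,\xi)|\le Ce^{-\lambda/L}\|\phi\|_{C^m}$ for all
$\phi\in\mathcal E$. This fails for
$\phi=\beta\cos(\lambda\xi\cdot y)$, whose transform is of exact
order $\lambda^{-(n-1)/2}$.
\end{proof}

Let $\mathcal R'$ be the intersection of this residual set with
the one that Lemma \ref{generic} gives for the class of all
analytic bodies.

\subsubsection*{Determination of $\Sigma$}

\bl Here $(M,g)$ is known. The objects associated with $\Sigma_j$
carry the index $j$.

\begin{Lemma}\label{compare}
Let $\Sigma_1,\Sigma_2$ be admissible and have the same
measurements for a family that is generating for $\Sigma_2$. Then
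$W_1\cap W_2$ is connected. Moreover, $\Sigma_1\cap W_2$ either is
empty or contains a crack point of $\Sigma_1$, and all crack
points of $\Sigma_1$ in $W_2$ belong to $Z_2$.
\end{Lemma}
\begin{proof}
Let $G$ be the component of $W_1\cap W_2$ that contains $\Gamma$.
By uniqueness in the Cauchy problem and analyticity, the
potentials for $\Sigma_1$ and $\Sigma_2$ coincide in $G$. Apply
(\ref{sides}) to $\Sigma_1$ with $U=\inn W_2$. It shows that $\inn
G$ is invariant in $\inn W_2$. By Lemma \ref{split}, $G$ has full
measure in $W_2$. Hence $G=W_1\cap W_2$, and $\Sigma_1\cap W_2$
has no interior. If the latter set is nonempty, it contains a
crack point, because $E_1$ is nowhere dense in $\partial\Sigma_1$.

At any such point take a chart $U\subset\inn W_2$, and let $D$ be
the side above the graph. By (\ref{sides}), $D$ is invariant in
$U$. Its indicator is not a.e. constant near any point of the
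graph. So the graph lies in $Z_2$ by (\ref{const}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{explicit} and \ref{generic}, each family named in
the theorem is generating for $\Sigma_1$ and for $\Sigma_2$. By
Proposition \ref{main}, $Z_2$ is thin, so it contains no Lipschitz
hypersurface. Lemma \ref{compare} gives $\Sigma_1\cap
W_2=\varnothing$, that is, $\Sigma_1\subset\Sigma_2$. The opposite
inclusion follows by symmetry.
\end{proof}

\bl If (T) fails, $Z$ may contain hypersurfaces that do not
separate $W$. A third voltage detects them.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Z$ correspond to $\Sigma$ and the pair $f,h$. Choose
countably many small smooth discs $P$ that form a base for the
topology of the part of $Z$ where it is a smooth hypersurface. We
take them so small that $W\setminus\overline P$ is connected.
Likewise, choose a countable base of graph pieces $P'$ for the set
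of crack points of $\Sigma$. Exclude the closed subspaces
\begin{equation}\label{sub}
\{b\ |\ \partial_\nu u^b=0\text{ on }P\},\qquad
\{b\ |\ [u^b]=0\text{ on }P'\},
\end{equation}
where $[\,\cdot\,]$ is the jump across the crack.

We check that they are proper. Let $\tilde b$ be a smooth
extension of $b$ supported near $\partial M$, so that $u^b-\tilde
b\in\mathcal V$. For a disc $P$, take a function $w_0$ that is
supported near $P$, is smooth up to each side, and has a nonzero
jump $\omega\in C_c^\infty(P)$. Subtract from it an element of
$\mathcal V$ so that the result $w$ is orthogonal to $\mathcal V$,
gradients being taken outside $P$. Then $w$ is harmonic in $\inn
W\setminus\overline P$, it vanishes on $\partial M$, and
$$
\pm\int_P\omega\,\partial_\nu u^b\,dS=\int\langle\nabla u^b,\nabla
w\rangle\,dV=\int\langle\nabla\tilde b,\nabla
w\rangle\,dV=\int_\Gamma b\,\partial_\nu w\,dS .
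$$
If this were zero for all $b$, then $w$ would have zero Cauchy
data on $\Gamma$. It would vanish in $W\setminus\overline P$,
which contradicts $\omega\ne0$.

For a piece $P'$, take a nonzero Lipschitz function $\omega$ of
compact support in $P'$. Let $w\in\mathcal V$ represent the
nonzero bounded functional
$\ell(\phi):=\int_{P'}\omega\,[\phi]\,dS$. Then $w$ is harmonic in
$\inn W$, and
$$
\ell(u^b)=\int\langle\nabla w,\nabla(u^b-\tilde b)\rangle\,dV
=-\int_\Gamma b\,\partial_\nu w\,dS .
$$
If this were zero for all $b$, we would get $w=0$, again a
contradiction.

Now let $b$ lie outside the subspaces (\ref{sub}), and let an
admissible $\Sigma'$ give the same three measurements. Put
$W':=M\setminus\Sigma'$. Apply Lemma \ref{compare} to the pair
$f,h$, in both directions. Since $W\cap W'$ is connected, the two
potentials of $b$ coincide there.

Suppose that $\Sigma'$ meets $W$. Then a graph piece of $\Sigma'$
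lies in $Z$. By Lemma \ref{structure}, $Z$ is a smooth
hypersurface near some point of this piece, so the piece contains
one of the discs $P$. The Neumann condition on $\Sigma'$ gives
$\partial_\nu u^b=0$ on $P$, which is excluded. Suppose that
$\Sigma$ meets $W'$. Then some $P'$ lies in $W'$, and $u^b$ has no
jump across it, which is also excluded. Thus $\Sigma'=\Sigma$.
\end{proof}

\subsubsection*{Determination of $\{W,g\}$}

\bl We prove Theorem \ref{T3} in three steps. Denote by $u_j,v_j$
the potentials of $f,h$ in the $j$-th body. The pair $f,h$ is
generating for both bodies, so $Z_1$ and $Z_2$ are thin by
Proposition \ref{main}.

We use the following known facts.
\begin{itemize}
\item[-] The DN map of a compact analytic manifold with analytic
boundary is a classical analytic pseudodifferential operator
\cite{BdM}.
\item[-] If such an operator $A$ is elliptic at $(x,\xi)$ and $Af$
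is analytic near $x$, then $(x,\xi)\notin WF_A(f)$ \cite{Sj}.
\item[-] For $n\ge3$, the full symbol of the density-valued DN map
on an open part of the boundary determines there the Taylor series
of the metric in boundary normal coordinates \cite{LeU}.
\end{itemize}

\smallskip
{\it Step 1. The metric near $\Gamma$.}\,\,\,In the $j$-th body,
take a thin analytic collar of $\Gamma_0$ free of holes. Let $A_j$
be its DN map on $\Gamma_0$, the inner face being grounded. The
difference between $u_j$ and the solution in the collar is
harmonic and vanishes on $\Gamma_0$. So it is analytic up to
$\Gamma_0$. The equality of the measurements then shows that
$(A_1-A_2)f$ is analytic on $\Gamma$.

If the symbols of $A_1$ and $A_2$ differed over $\Gamma$, the
first nonzero homogeneous term of their difference would make
$A_1-A_2$ elliptic at some covector. This is impossible, since
$WF_A(f)=T^*\Gamma\setminus0$. Hence the two metrics have the same
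Taylor series in boundary normal coordinates. By analyticity,
these coordinates give an isometry $\psi_0$ between connected
one-sided neighbourhoods of $\Gamma$, equal to the identity on
$\Gamma$. By uniqueness in the Cauchy problem, $\psi=\psi_0$ obeys
\begin{equation}\label{match}
u_1=u_2\circ\psi,\qquad v_1=v_2\circ\psi .
\end{equation}

\smallskip
{\it Step 2. Continuation.}\,\,\,Consider the space of germs of
isometries from $\inn W_1$ to $\inn W_2$, with the sheaf topology.
Let $\mathcal G$ be its component that contains the germs of
$\psi_0$. By analyticity, every germ in $\mathcal G$ obeys
(\ref{match}). We show that the source and target maps
$\pi_j:\mathcal G\to\inn W_j$ are coverings.

Let $r>0$ be smaller than the injectivity radius of $\widetilde
M_j$ at all points of $M_j$, $j=1,2$. A germ $\psi\in\mathcal G$
at $p$ extends to an isometry of the ball
$B(p,r)\subset\widetilde M_1$ into $\widetilde M_2$. Indeed, the
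map $\exp_{\psi(p)}\circ\,d\psi\circ\exp_p^{-1}$ is analytic in
this ball and isometric near $p$. Let $B=B(p,\rho)$ be any ball
with $\rho\le r$ that lies in $\inn W_1$. It suffices to prove
that $\psi(B)\subset\inn W_2$. This gives path lifting for
$\pi_1$, and $\pi_2$ is treated symmetrically.

Let $D$ be the component of $B\cap\psi^{-1}(\inn W_2)$ that
contains $p$. The equalities (\ref{match}) hold in $D$. Suppose
that $x\in B\cap\partial D$ and $\psi(x)\in\partial M_2$. Then
$\psi(D)$ contains the inner half of a neighbourhood of $\psi(x)$.
If $\psi(x)\in\Gamma$, then $f=u_1\circ\psi^{-1}$ is analytic near
this point of $\Gamma$, contrary to the choice of $f$. If
$\psi(x)\notin\Gamma$, then $v_1(x)=v_2(\psi(x))=0$, contrary to
$v_1>0$ in $\inn W_1$. Hence $\psi$ maps $B\cap\partial D$ into
$\Sigma_2$.

Now (\ref{sides}) for the second body and (\ref{match}) show that
$D$ is invariant in $B$ for the fields of the first body. Since
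$B\setminus Z_1$ is connected, (\ref{const}) implies that $D$ has
full measure in $B$. Thus $B\setminus D\subset\partial D$, and
$\psi(B\setminus D)=\psi(B)\cap\Sigma_2$ has no interior. If this
set is nonempty, it contains a crack point. The preimage of one
side of the crack is then invariant in a small connected open
subset of $B$, by (\ref{sides}) and (\ref{match}). Its indicator
is not a.e. constant there. This contradicts (\ref{const}),
because $Z_1$ is thin. So $D=B$, as required.

\smallskip
{\it Step 3. One sheet.}\,\,\,First, $v_2$ is bounded away from
$1$ outside any neighbourhood of $x_0$. Away from $\Sigma_2$, this
follows from continuity and the maximum principle. Let $O$ be an
open neighbourhood of $\Sigma_2$ with closure in $\inn M_2$, and
put $c:=\max_{\partial O}v_2<1$. Testing the equation with
$(v_2-c)_+1_O\in\mathcal V$ gives $v_2\le c$ in $O\cap W_2$.

Let $B^+\subset\inn W_1$ be a small simply connected half-ball at
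$x_0$. Each sheet of $\pi_1$ over $B^+$ is a local isometry
$\psi:B^+\to\inn W_2$ obeying (\ref{match}). As in Step 2, it
extends to an isometry of a full neighbourhood of $x_0$ in
$\widetilde M_1$. As $x\to x_0$, we have
$v_2(\psi(x))=v_1(x)\to1$, whence $\psi(x_0)=x_0$.

By (\ref{match}), $d\psi$ carries $\nabla u_1$, $\nabla v_1$ and
their commutators to the corresponding fields of the second body.
By continuity this holds at $x_0$ as well, and the same is true
for $d\psi_0$. These vectors span $T_{x_0}M_1$ by Lemma
\ref{generic}. Hence $d\psi=d\psi_0$ at $x_0$, and $\psi=\psi_0$.
So $\pi_1$ has one sheet, and by symmetry so has $\pi_2$. The map
$\pi_2\circ\pi_1^{-1}$ is the required isometry.\hfill$\square$

\bigskip
We close with the limits of these results. They concern uniqueness
and give no stability estimate. The medium has to be analytic,
because an invisible piece of surface is prolonged by analytic
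continuation; the cracks need only be piecewise Lipschitz.
Condition (T) enters only in Proposition \ref{main}, where it
forces the prolonged surface to separate the body. We do not know
whether a finite family of voltages, fixed in advance, can
distinguish all cracks of arbitrary topology, for instance a disc
from the same disc with an opening. Theorem \ref{T2} is what we
can prove in that case.

\end{document}
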